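\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cG}{{\cal G}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Generic Well-Posedness of the Quasi-Variational Inequality for Sandpiles Growing on a Steep Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sandpile growing on a support with slopes above the angle of repose is governed by Prigozhin's quasi-variational inequality. Its gradient constraint depends discontinuously on the solution, and the published theory treats either supports without steep slopes or a regularized constraint. We prove that, on a two-dimensional domain, the original problem is well posed for almost every smooth support, and for a dense $G_\delta$ set of supports in each $C^m$, $1\le m\le\infty$. On such a support every nonnegative integrable source produces exactly one solution. Solutions obey a comparison principle and an $L^1$ contraction, and they are the limits of the regularized solutions of Barrett and Prigozhin. The proof reduces uniqueness to a time-independent property of the support, the absence of ties between the outlets of a pile, and shows that almost every perturbation breaks all such ties. In one dimension the result holds for every $C^1$ support. In two dimensions there are exceptional supports even of class $C^\infty$.
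\end{abstract}

\noindent{\bf Key words.} Quasi-variational inequalities; sandpiles; discontinuous gradient constraint; uniqueness; $L^1$ contraction; genericity.

\section{Introduction}

Sand with angle of repose $\alpha$ falls at a prescribed rate $f\ge0$ onto a rigid support, the graph of a function $w_0$ over a bounded domain $\Omega\subset\mathbb R^d$, $d=1$ or $2$. The support has height zero on $\partial\Omega$, and sand that arrives there is lost. In the model of Prigozhin \cite{P94,P96}, the free surface $w$ and the horizontal flux $q$ of rolling grains satisfy
\begin{equation}
\partial_t w+\nabla\cdot q=f,\qquad |\nabla w|\le M(w),\qquad M(w)\,|q|+\nabla w\cdot q=0,
\end{equation}
where, with $k_0=\tan\alpha$,
\begin{equation}
M(v)(x):=\begin{cases}k_0& v(x)>w_0(x),\\ \max(k_0,|\nabla w_0(x)|)& v(x)\le w_0(x).\end{cases}
\end{equation}
Thus only uncovered parts of the support can be steeper than $k_0$, and grains roll along the steepest descent. Let
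\[
K(v):=\{\varphi\in W^{1,\infty}_0(\Omega):|\nabla\varphi|\le M(v)\ \text{a.e.}\}.
\]
Elimination of $q$ leaves the quasi-variational inequality
\begin{equation}\label{qvi}
w\in K(w),\qquad \int_\Omega(\partial_t w-f)(\varphi-w)\dd x\ge0\qquad\forall\ \varphi\in K(w).
\end{equation}

If $|\nabla w_0|\le k_0$, the set $K(w)$ is fixed and (\ref{qvi}) is a well-posed variational inequality; see Prigozhin \cite{P96} and Aronsson, Evans and Wu \cite{AEW}. For steep supports, Barrett and Prigozhin \cite{BP13} replaced $M$ by the continuous operator
\begin{equation}\label{Meps}
M_\eps(v):=k_0+(|\nabla w_0|-k_0)^+\min\Bigl\{1,\Bigl(1-\frac{v-w_0}{\eps}\Bigr)^+\Bigr\}.
\end{equation}
They proved existence for each fixed $\eps>0$ and gave numerical evidence that the regularization is faithful; see also \cite{BP15}. Existence for continuous constraints was also obtained by Kunze and Rodrigues \cite{KR} in the stationary case, and by Rodrigues and Santos \cite{RS12} in the evolutionary one. The uniqueness theorems of Hinterm\"uller and Rautenberg \cite{HR}, and those surveyed in \cite{RS19}, use the contraction mapping principle and need a Lipschitz dependence of the constraint on the solution. We know of no published result which shows that (\ref{qvi}) itself determines the pile on a steep support.

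There is a real obstruction. Sand that spills onto a bare steep slope is not affected by what lies below. If a concentrated stream can reach two such outlets, either choice gives a solution. A diffuse source does not prevent this, because a pile that wraps around a hill gathers the sand from an open set into a single curve. We show in Section \ref{ex} that uniqueness fails in this way for a $C^\infty$ support and a bounded source.

Our main result, Theorem \ref{main}, is that such supports are exceptional. {\em For $d=2$, for almost every smooth support and for a dense $G_\delta$ set of supports in each $C^m$, the unregularized problem has exactly one solution for every nonnegative integrable source and every admissible initial surface. Any two solutions satisfy
\[
\int_\Omega(w-\widetilde w)^+(t)\dd x\le\int_\Omega(w-\widetilde w)^+(0)\dd x+\int_0^t\!\!\int_\Omega(f-\widetilde f)^+\dd x\dd s,
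\]
and the regularized solutions converge as $\eps\to0$, without passing to subsequences.} No selection rule is imposed on the solutions. Point sources at prescribed positions may be included.

Several tools are borrowed. The curves along which sand moves are transport rays in the sense of Evans and Gangbo \cite{EG}, here for a metric that depends on the solution. Their merging and branching along an obstacle is known from the Monge problem; see Cavalletti \cite{Cav}. We double the time variable as in Kruzhkov \cite{Kr}. Generic uniqueness goes back to Orlicz \cite{Or} for ordinary differential equations, and Ma\~n\'e \cite{Ma} broke ties between minimizers by perturbation. The tangency points in Section \ref{gen} correspond to the folded singularities studied by Davydov \cite{Da}, although we do not use his classification. The new steps are the reduction of uniqueness to a static property of the support, and an induction which breaks ties between paths that minimize no common functional.

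The paper is arranged as follows. Section \ref{desc} introduces descent curves and the watershed of a support. In Section \ref{exun} we obtain solutions as limits of the time-discrete problems of \cite{BP13}, and prove the contraction estimate when the source does not charge the watershed. Section \ref{gen} shows that the watershed of almost every support is negligible. These results are combined in Section \ref{wp}. Section \ref{ex} contains two examples which mark the limits of the theorem.

We fix some notation. After dividing all heights and $f$ by $k_0$, we take $k_0=1$. Curves are parametrized by arc length unless stated otherwise, and a curve of length zero is called trivial. We write $\langle\mu,\varphi\rangle=\int_\Omega\varphi\dd\mu$ for a measure $\mu$, and $w(t)=w(\cdot,t)$. The set $K_\eps(v)$ is defined like $K(v)$, with $M_\eps$ in place of $M$, and $M_0:=M$. The letters $c$ and $C$ denote positive constants.

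\section{Descent Curves}\label{desc}

The following conditions on the data are in force until Section \ref{ex}.

\medskip\noindent{\bf (A1)} $\Omega$ has a Lipschitz boundary, and $w_0$ belongs to the set $\cX$ of functions in $C^1(\Ob)$ that vanish on $\partial\Omega$ and satisfy
\begin{equation}\label{influx}
\liminf_{x\to\partial\Omega}\ \frac{w_0(x)}{\dist(x,\partial\Omega)}>-1 .
\end{equation}

\noindent{\bf (A2)} $\lambda$ is a fixed finite Borel measure on $\Omega$, and $0\le f\in L^1(0,T;L^1(\lambda))$. We identify $f(t)$ with the measure $f(t)\lambda$.

\medskip
The main case is that $\lambda$ is Lebesgue measure. Condition (\ref{influx}) is open in $C^1$. On a smooth domain or a convex polygon it is the condition $\nabla w_0\cdot\nu<k_0$ used in \cite{BP13} to exclude influx through the boundary.

Let $g:=|\nabla w_0|-1$, let $S:=\{x\in\Omega:g>0\}$ be the steep set, and let $N:=-\nabla w_0/|\nabla w_0|$. An integral curve of $N$ is a {\em flow line}. A {\em state} over $w_0$ is a function $v\in K(v)$ with $v\ge w_0$. Equivalently, $v\in W_0^{1,\infty}(\Omega)$, $v\ge w_0$, and $|\nabla v|\le1$ a.e.\ in the {\em covered} set $\Omega^+(v):=\{v>w_0\}$. A point where $v=w_0$ is a {\em contact point}. We define the open {\em bare} set and a lower semicontinuous weight by
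\[
B(v):=S\setminus\overline{\Omega^+(v)},\qquad m_v:=\begin{cases}1+g&\text{in }B(v),\\ 1&\text{in }\Ob\setminus B(v).\end{cases}
\]

\begin{lem}\label{basic}
Let $v$ be a state and $\eta:[0,L]\to\Omega$ a curve from $p$.
\begin{itemize}
\item[(i)] If $w_0(\eta(s))<v(p)-s$ for all $s$, then $v(\eta(s))\ge v(p)-s$ for all $s$. In particular $\eta$ is covered.
\item[(ii)] If $p\in S\setminus B(v)$, $\eta$ is $C^1$ and $-\nabla w_0\cdot\eta'>1$ on $[0,L)$, then $v(\eta(s))\ge v(p)-s>w_0(\eta(s))$ for $0<s\le L$.
\item[(iii)] For every $\varphi\in K(v)$ and every curve $\gamma$ in $\Ob$, $|(\varphi\circ\gamma)'|\le m_v(\gamma)$ a.e.
\end{itemize}
\end{lem}
\begin{proof}
(i) The lower bound holds as long as $\eta$ is covered, and it prevents a first contact.

(ii) Translate $\eta|_{[0,L']}$, $L'<L$, so that it starts at covered points tending to $p$. Apply (i), pass to the limit, and let $L'\to L$.

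(iii) Since $M(v)$ is upper semicontinuous, the pointwise Lipschitz constant of $\varphi$ is at most $M(v)$ everywhere in $\Omega$. This gives the claim where $\gamma\in\Omega\setminus S$. At almost all times when $\gamma\in\partial\Omega$ the derivative vanishes. For a short arc near a point $p\in S$, apply the bound by $M(v)$ to $\gamma+\sigma N(p)$, $\sigma>0$. By (ii) this shift moves points outside $B(v)$ into $\Omega^+(v)$. Hence $\limsup_{\sigma\to0}M(v)(\gamma+\sigma N(p))\le m_v(\gamma)$. Integrate and let $\sigma\to0$.
\end{proof}

We shall often use the following consequence of (ii).
\begin{equation}\label{past}
\parbox{0.82\textwidth}{If an arc of a flow line ends at a contact point, and its other points lie in $S$, then these other points lie in $B(v)$.}
\end{equation}

A {\em descent curve} of $v$ is a curve $\gamma$ in $\Ob$ with $(v\circ\gamma)'=-m_v(\gamma)$ a.e. It is injective. It is straight in $\Omega^+(v)$ and follows a flow line in $B(v)$. It satisfies
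\begin{equation}\label{over}
w_0(\gamma(s))\le v(\gamma(s))\le v(\gamma(0))-s .
\end{equation}
By (\ref{influx}) and (\ref{over}), it can meet $\partial\Omega$ only at its end.

Let $\rho_v(x,y)$ be the least value of $\int m_v\dd s$ over curves in $\Ob$ from $x$ to $y$. The minimum is attained by lower semicontinuity. As $m_v\le M(v)$, we have $|\nabla_x\rho_v|\le M(v)$ a.e. By Lemma \ref{basic}(iii),
\begin{equation}\label{lip}
|\varphi(x)-\varphi(y)|\le\rho_v(x,y)\qquad\forall\ \varphi\in K(v),
\end{equation}
and $v(x)-v(y)=\rho_v(x,y)$ exactly when a descent curve leads from $x$ to $y$.

\begin{lem}\label{cross}
Let $\gamma$ be a descent curve of $v_1$. Let $v_2$ be a state over a possibly different support, which does not exceed $v_1$ along $\gamma$. If $v_1\ge v_2$ at the end of $\gamma$, then $v_1\ge v_2$ on all of $\gamma$.
\end{lem}
\begin{proof}
A point of $\gamma$ where $v_2>v_1$ is covered by $v_2$. There $v_2$ decreases at rate at most $1$, and $v_1$ at rate at least $1$. So $v_2-v_1$, once positive, stays positive.
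\end{proof}

The next lemma says that bare steep slopes persist under perturbation.

\begin{lem}\label{stab}
Let $w_0^j\to w_0$ in $C^1(\Ob)$ and $0\le\eps_j\to0$, and let $M^j$ be the operator $M_{\eps_j}$ for the support $w_0^j$. Let $v^j\in W^{1,\infty}_0(\Omega)$ satisfy $v^j\ge w_0^j$ and $|\nabla v^j|\le M^j(v^j)$, and let $v^j\to v$ uniformly. Then $v$ is a state over $w_0$, and
\begin{equation}\label{lsc}
\liminf_{j\to\infty}M^j(v^j)(p^j)\ge m_v(p)\qquad\text{whenever }p^j\to p .
\end{equation}
If all $\eps_j=0$, then each $p\in B(v)$ has a neighbourhood contained in $B(v^j)$ for large $j$. In this case a uniform limit of descent curves of $v^j$, parametrized on $[0,1]$ with constant speed, is such a descent curve of $v$.
\end{lem}
\begin{proof}
On compact subsets of $\Omega^+(v)$ we have $M^j(v^j)=1$ for large $j$, so $v$ is a state. For (\ref{lsc}) we may assume $p\in B(v)$. Let $u^j=v^j-w_0^j$ and fix $\theta\in(0,1)$. On the open set $\{u^j>\theta\eps_j\}$ we have $M^j(v^j)\le1+(1-\theta)(|\nabla w_0^j|-1)^+$. Hence, in a small ball about $p$ and for large $j$, the function $u^j$ increases in the direction $N(p)$ at rate at least $\theta g(p)/2$ wherever $u^j>\theta\eps_j$.

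If $u^j(p^j)>\theta\eps_j$ along a subsequence, it follows that $u^j(p^j+\delta N(p))\ge\delta\theta g(p)/2$ for a fixed small $\delta>0$. This is impossible, since $u^j\to0$ uniformly in $B(v)$. So $u^j(p^j)\le\theta\eps_j$ for large $j$, and (\ref{lsc}) follows on letting $\theta\to0$.

If all $\eps_j=0$, we have shown that $u^j(p^j)=0$ eventually for every sequence $p^j\to p$. This gives the neighbourhood. Thus $m_v(p)$ is jointly lower semicontinuous in $(w_0,v,p)$. The last claim follows from Fatou's lemma and Lemma \ref{basic}(iii).
\end{proof}

We now define the set which governs uniqueness. The {\em watershed} $\cW(w_0)$ consists of those $x\in\Omega$ for which there are states $v_1,v_2$, and descent curves $\gamma_i$ of $v_i$ from $x$, such that
\begin{equation}\label{shed}
\parbox{0.82\textwidth}{$\gamma_1$ ends at a point where $v_1>v_2$, and $\gamma_2$ ends either at a point where $v_2>v_1$ or on $\partial\Omega$.}
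\end{equation}
By Lemma \ref{cross}, $v_1\ge v_2$ on $\gamma_1$ and $v_2\ge v_1$ on $\gamma_2$. So $v_1(x)=v_2(x)$ and both curves are nontrivial.

Let $\cW_n(w_0)$ be defined in the same way, with the strict inequalities in (\ref{shed}) replaced by gaps of at least $1/n$. Lemma \ref{stab} and the Arzel\`a--Ascoli theorem show that
\begin{equation}\label{closed}
\{(w_0,x):x\in\cW_n(w_0)\}\ \text{ is closed in }\cX\times\Omega .
\end{equation}
In particular $\cW(w_0)=\bigcup_n\cW_n(w_0)$ is a Borel set.

\section{Existence and a Uniqueness Criterion}\label{exun}

Let $v_0$ be a state, for example $v_0=w_0$. We understand (\ref{qvi}) as follows.

\medskip\noindent{\bf (P)} Find $w\in C(\Ob\times[0,T])$ with $w(0)=v_0$ and $w(t)\in K(w(t))$ for all $t$, whose distributional time derivative has the form $\mu_t\dd t$, with signed measures $\mu_t$ on $\Omega$ and $\int_0^T|\mu_t|(\Omega)\dd t<\infty$, such that for a.a.\ $t$
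\begin{equation}\label{P}
\langle\mu_t-f(t),\varphi-w(t)\rangle\ge0\qquad\forall\ \varphi\in K(w(t)).
\end{equation}

This class contains every solution of (\ref{qvi}) with $\partial_tw\in L^1$. Next, take a partition $0=t_0<t_1<\dots$ of $[0,T]$ with steps $\tau_n\le\tau$, and let $f_n$ be the mean of $f$ over $(t_{n-1},t_n)$. The time-discrete regularized problem of \cite{BP13} is:

\medskip\noindent{\bf (P$^\tau_\eps$)} With $W_0=v_0$, find $W_n\in K_\eps(W_n)$, $n\ge1$, such that
\[
\Bigl\langle\frac{W_n-W_{n-1}}{\tau_n}\dd x-f_n,\ \varphi-W_n\Bigr\rangle\ge0\qquad\forall\ \varphi\in K_\eps(W_n).
\]

For $w$ with the regularity in (P), mollification in time gives the chain rule
\begin{equation}\label{chain}
\frac{{\rm d}}{{\rm d}t}\int_\Omega\beta(w(t)-\phi)\dd x=\langle\mu_t,\beta'(w(t)-\phi)\rangle,\qquad\beta\in C^1(\mathbb R),\ \phi\in C(\Ob),
\end{equation}
the integral being absolutely continuous in $t$. We can approximate $r^+$ by functions $\beta$ whose derivatives tend boundedly to the indicator function of $(0,\infty)$, or to that of $[0,\infty)$. Hence, for a.a.\ $t$,
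\begin{equation}\label{chain2}
\frac{{\rm d}}{{\rm d}t}\int_\Omega(w(t)-\phi)^+\dd x=\mu_t(\{w(t)>\phi\})=\mu_t(\{w(t)\ge\phi\}).
\end{equation}

\subsection{Convergence of (P$^\tau_\eps$) to (P)}

\begin{lem}\label{mono}
A solution of (P) is nondecreasing in time, each $w(t)$ is a state, and $\mu_t(\Omega)\le\langle f(t),1\rangle$ for a.a.\ $t$. Problem (P$^\tau_\eps$) has a solution, and every solution satisfies $W_n\ge W_{n-1}$ and $\int_\Omega(W_n-W_{n-1})\dd x\le\tau_n\langle f_n,1\rangle$.
\end{lem}
\begin{proof}
Monotonicity is proved as in \cite{P96,BP13}. Since $M$ is nonincreasing, $\max(w(t),w(s))\in K(w(t))$. With this test function, (\ref{P}) and (\ref{chain}) show that $\int_\Omega((w(s)-w(t))^+)^2\dd x$ is nonincreasing for $t\ge s$. So it vanishes.

By (\ref{influx}), $w_0>-\dist(\cdot,\partial\Omega)$ in a strip $\{0<\dist(\cdot,\partial\Omega)\le r\}$. Let $\zeta=\min(\delta,w(t)+\dist(\cdot,\partial\Omega))$ in this strip and $\zeta=\delta$ in the rest of $\Omega$. For small $\delta$ we have $w(t)-\zeta\in K(w(t))$, and $\zeta/\delta\uparrow1$ in $\Omega$ as $\delta\downarrow 0$. This gives the mass bound. The same test functions work for (P$^\tau_\eps$).

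For existence, send $z$ to the minimizer of $\frac1{2\tau_n}\int_\Omega(\varphi-W_{n-1})^2\dd x-\langle f_n,\varphi\rangle$ over $K_\eps(z)$. This maps the compact convex set $\{z\in W_0^{1,\infty}(\Omega):|\nabla z|\le1+\max g^+\}\subset C(\Ob)$ into itself. It is continuous, because $K_\eps(z')\subset(1+C\|z-z'\|_\infty)K_\eps(z)$. Schauder's theorem gives a fixed point.
\end{proof}

\begin{thm}\label{exist}
Let $w_0^j\to w_0$ in $\cX$, let $v_0^j\to v_0$ uniformly, where $v_0^j$ is a state over $w_0^j$, and let $0\le f^j\to f$ in $L^1(0,T;L^1(\lambda))$. For these data let $w^j$ be either a solution of (P), or the piecewise linear interpolant of a solution of (P$^{\tau_j}_{\eps_j}$), where $\eps_j,\tau_j\to0$ in any manner. Then a subsequence converges uniformly to a solution of (P) with data $w_0,v_0,f$. In particular (P) has a solution.
\end{thm}
\begin{proof}
In the discrete case let $\widehat w^j$ and $\widehat f^j$ take the values $W_n$ and $f^j_n$ on $(t_{n-1},t_n]$. In the other case set $\widehat w^j=w^j$, $\widehat f^j=f^j$ and $\eps_j=0$. The $w^j$ are uniformly Lipschitz in $x$, and by Lemma \ref{mono} they are equicontinuous in time with values in $L^1(\Omega)$. So, along a subsequence, $w^j$ and $\widehat w^j$ converge uniformly to a continuous function $w$. It is nondecreasing in time, and $\int_\Omega(w(t)-w(s))\dd x\le\int_s^t\langle f,1\rangle\dd t'$. Hence $\partial_tw=\mu_t\dd t$ with $\mu_t\ge0$. By Lemma \ref{stab} each $w(t)$ is a state.

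Let $t_*<T$ be a Lebesgue point of $\langle\mu_t,\phi\rangle$ and $\langle f(t),\phi\rangle$ for all $\phi\in C(\Ob)$. By separability, almost every time is such a point. Put $v=w(t_*)$ and let $\varphi\in K(v)$. Choose continuous weights $m_i\uparrow m_v$ with $\frac12\le m_i<m_v$ on $\Ob$, and let $\rho_i$ be the associated distances. By compactness of minimizing curves $\rho_i\uparrow\rho_v$, and by Dini's theorem $\delta_i:=\max(\rho_v-\rho_i)\to0$. By (\ref{lip}), the function $\widetilde\varphi_i(x)=\min_y(\varphi(y)+\rho_i(x,y))$ is within $\delta_i$ of $\varphi$. Therefore
\[
\varphi_i:=(\widetilde\varphi_i-\delta_i)^+-(-\widetilde\varphi_i-\delta_i)^+
\]
vanishes on $\partial\Omega$, satisfies $|\nabla\varphi_i|\le m_i$, and tends uniformly to $\varphi$.

Fix $i$. By (\ref{lsc}) and compactness, there is $h_i>0$ such that $M^j(\widehat w^j(t))\ge m_i$ on $\Ob$ for $t_*\le t\le t_*+h_i$ and large $j$. Thus $\varphi_i$ is an admissible test function at these times, and for $h\le h_i$
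\[
\int_{t_*}^{t_*+h}\langle\partial_tw^j-\widehat f^j,\varphi_i-\widehat w^j\rangle\dd t\ge0 .
\]
By the mass bound, replacing $\widehat w^j$ by $w^j$ makes an error that tends to zero. By (\ref{chain}), the term with $\partial_tw^j$ then depends only on $w^j(t_*)$ and $w^j(t_*+h)$. So we can pass to the limit and obtain $\int_{t_*}^{t_*+h}\langle\mu_t-f,\varphi_i-w\rangle\dd t\ge0$. Divide by $h$, let $h\to0$, and then let $i\to\infty$. This proves (\ref{P}) at $t_*$.
\end{proof}

\subsection{$L^1$ contraction}

\begin{thm}\label{contr}
Suppose that $\lambda(\cW(w_0))=0$. Let $w,\widetilde w$ solve (P) over $w_0$, with sources $f,\widetilde f$. Then, for all $t\in[0,T]$,
\begin{equation}\label{L1}
\int_\Omega(w-\widetilde w)^+(t)\dd x\le\int_\Omega(w-\widetilde w)^+(0)\dd x+\int_0^t\!\!\int_\Omega(f-\widetilde f)^+\dd\lambda\dd s .
\end{equation}
\end{thm}
\begin{proof}
Fix times $t$ and $s$ at which (\ref{P}) holds for $w$ and $\widetilde w$, respectively, with $\mu_t,\widetilde\mu_s\ge0$. Put $v_1=w(t)$, $v_2=\widetilde w(s)$, $f_1=f(t)$ and $f_2=\widetilde f(s)$. We first show that
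\begin{equation}\label{hall}
\mu_t(\{v_1>v_2\})\le\widetilde\mu_s(\{v_1\ge v_2\})+\int_\Omega(f_1-f_2)^+\dd\lambda .
\end{equation}

Let $A\subset\{v_1>v_2\}$ be compact and set
\[
\Delta(x)=\min_{y\in A}\,(v_1(y)+\rho_{v_1}(x,y))-v_1(x)\ge0 .
\]
The compact set $U=\{\Delta=0\}$ consists of the points from which a descent curve of $v_1$ leads to $A$. It contains $A$ and does not meet $\partial\Omega$. For small $\delta>0$, the function $v_1-(\delta-\Delta)^+=\min(v_1,v_1+\Delta-\delta)$ belongs to $K(v_1)$. Inserting it in (\ref{P}), dividing by $\delta$ and letting $\delta\to0$, we obtain $\mu_t(U)\le f_1(U)$.

Now let $U'\subset U\setminus\cW(w_0)$ be compact, and let $D$ be the set of points reached from $U'$ by descent curves of $v_2$. By (\ref{shed}), $D\subset\Omega\cap\{v_1\ge v_2\}$. It is the zero set of
\[
\Delta'(y)=v_2(y)-\max_{x\in U'}\,(v_2(x)-\rho_{v_2}(x,y))\ge0 .
\]
The test function $v_2+(\delta-\Delta')^+$ gives in the same way $f_2(D)\le\widetilde\mu_s(D)$. Since $U'\subset D$ and $\lambda(\cW(w_0))=0$, we conclude that $f_2(U)\le\widetilde\mu_s(\{v_1\ge v_2\})$. As $A$ was arbitrary, (\ref{hall}) follows.

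Let $\Psi(t,s)=\int_\Omega(w(t)-\widetilde w(s))^+\dd x$. By (\ref{chain2}) and its analogue for $(\phi-\widetilde w)^+$, the continuous function $\Psi$ lies in $W^{1,1}((0,T)^2)$, with
\[
\partial_t\Psi=\mu_t(\{w(t)>\widetilde w(s)\}),\qquad\partial_s\Psi=-\widetilde\mu_s(\{w(t)\ge\widetilde w(s)\}).
\]
So (\ref{hall}) gives $\partial_t\Psi+\partial_s\Psi\le\int_\Omega(f(t)-\widetilde f(s))^+\dd\lambda$ a.e. Integrate along the lines $s=t+h$, for a.a.\ small $h>0$, and let $h\to0$.
\end{proof}

\begin{thm}\label{oned}
If $d=1$, then $\cW(w_0)$ is countable for every $w_0\in\cX$.
\end{thm}
\begin{proof}
Let $x,v_i,\gamma_i$ be as in (\ref{shed}) and put $h=v_1(x)=v_2(x)$. By Lemma \ref{cross}, neither curve contains the end of the other. So they run in opposite directions. On both of them $w_0(y)\le h-|y-x|$, and since $w_0$ is differentiable this forces $w_0(x)<h$.

Let $z$ be the first point of $\gamma_1$ where $v_2=w_0$, or the end of $\gamma_1$ if there is none. Then $v_2(z)\ge h-|z-x|\ge v_1(z)\ge v_2(z)$. Hence $z$ is not the end, and $w_0(y)+|y-x|$ has the local maximum $h$ at $z$. The same holds on the other side of $x$. If $\gamma_2$ ends on $\partial\Omega$, we use there its first contact point with respect to $v_2$.

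Thus $h+x$ is a local maximum value of $w_0(y)+y$ on $\Ob$, and $h-x$ is one of $w_0(y)-y$. A function on an interval has only countably many local maximum values.
\end{proof}

\section{Generic Supports}\label{gen}

In this section $d=2$. For a support that is smooth in $\Omega$, let
\[
\dot g:=N\cdot\nabla g,\qquad\ddot g:=N\cdot\nabla\dot g,\qquad\Gamma:=-D^3w_0(N,N,N).
\]
We have $\nabla g=-D^2w_0\,N$ and $(N\cdot\nabla)N=(\nabla g-\dot g\,N)/(1+g)$. Hence $\dot g=-D^2w_0(N,N)$, and
\begin{equation}\label{ddg}
\ddot g=\Gamma+2|\nabla g|^2\qquad\text{wherever }g=\dot g=0 .
\end{equation}
In Sections \ref{loc} and \ref{forks} all supports satisfy one more assumption.

\medskip\noindent{\bf (A3)} $w_0\in C^\infty(\Omega)$, and none of $\nabla g$, $\ddot g$, $\Gamma$ vanishes at a point of $\Omega$ where $g=\dot g=0$.

\medskip
At such a point $\nabla g$ and $\nabla\dot g$ are independent, so these points are isolated.

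The {\em rim} is the set $E:=\{x\in\Omega:g=0,\ \dot g\ge0\}$. A point of $E$ with $\dot g=0$ and $\ddot g<0$ is a {\em grazing point}. The other points of $E$ are {\em entry points}; their flow lines enter $S$ immediately. Given a state $v$, we use the following terms.
\begin{itemize}
\item A {\em mark} is a contact point in $E$.
\item A {\em spill point} is an entry point whose flow line enters $B(v)$ immediately. It is necessarily a mark.
\item A {\em gate} is a spill point, or a mark which is a grazing point.
\end{itemize}
We denote by $\Phi_\sigma$ the flow of $N/(1+g)$, so that $w_0\circ\Phi_\sigma=w_0-\sigma$.

\subsection{Descent curves near the rim}\label{loc}

We begin with two observations. First, let $g(p)=0$, and let $\eta$ be a curve from $p$ with $w_0(\eta(s))\le w_0(p)-s$. If $\theta$ is the angle between $\eta'$ and $N(\eta)$, then $\int_0^s(1+g)\cos\theta\ge s$. Hence
\begin{equation}\label{angle}
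\int_0^s(1-\cos\theta)\le\int_0^s|g(\eta)|=O(s^2).
\end{equation}
By the Cauchy--Schwarz inequality $\eta(s)=p+sN(p)+O(s^{3/2})$, and so
\begin{equation}\label{tay}
g(\eta(s))=\dot g(p)s+O(s^{3/2}),\qquad\dot g(\eta(s))=\dot g(p)+\ddot g(p)s+O(s^{3/2}).
\end{equation}
If $\dot g(p)=0$, the bound in (\ref{angle}) therefore improves to $O(s^{5/2})$.

Second, if $p$ and $p'$ are distinct contact points, in this order, on a descent curve, then $w_0(p)-w_0(p')\ge|p-p'|$. Consequently, when $g(b)=0$,
\begin{equation}\label{chord}
\frac{p'-p}{|p'-p|}\to N(b)\qquad\text{as }p,p'\to b .
\end{equation}

\begin{lem}\label{gate}
Let $v$ be a state and $p\in\Omega$.
\begin{itemize}
\item[(i)] If $p\notin B(v)$ is not a gate, then every curve $\eta$ from $p$ with $w_0(\eta(s))\le v(p)-s$ avoids $B(v)$ for small $s$. In particular a descent curve enters $B(v)$ only at a gate, and this gate is a spill point.
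\item[(ii)] If $p\in B(v)$ or $p$ is a spill point, then every nontrivial descent curve from $p$ starts along the flow line.
\end{itemize}
\end{lem}
\begin{proof}
(i) We may assume that $v(p)=w_0(p)$ and $g(p)\ge0$. If $g(p)=0$ and $\dot g(p)<0$, then $\eta$ initially avoids $S$ by (\ref{tay}). Otherwise $p\in S$, or $p$ is an entry point but not a spill point. In both cases Lemma \ref{basic}(ii) shows that $\Phi_\sigma(p)$ is covered for all small $\sigma>0$.

Consider the shifted curve $\Phi_\sigma\circ\eta$. The map $\Phi_\sigma$ preserves flow lines and level curves, which are orthogonal. It stretches the former by the factor $\kappa=(1+g)/(1+g\circ\Phi_\sigma)$ and the latter by $1+O(\sigma)$. So the length of $\Phi_\sigma\circ\eta|_{[0,s]}$ satisfies
\[
L_\sigma(s)\le\int_0^s\kappa(\eta)+C\sigma\int_0^s(1-\cos\theta).
\]
We claim that there is $s_0>0$, independent of small $\sigma$, such that
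\begin{equation}\label{shift}
w_0(\Phi_\sigma\eta(s))\le w_0(p)-\sigma-s<v(\Phi_\sigma p)-L_\sigma(s),\qquad0\le s\le s_0 .
\end{equation}
Only the second inequality needs proof. If $p\in S$, then $L_\sigma(s)\le s+C\sigma s$, while Lemma \ref{basic}(ii) gives $v(\Phi_\sigma p)\ge w_0(p)-\sigma+c\sigma$. If $p$ is an entry point, it suffices to show $L_\sigma(s)\le s$. When $\dot g(p)>0$ we have $\kappa\le1-c\sigma$, and so $L_\sigma(s)\le s-c\sigma s+C\sigma s^2$. When $\dot g(p)=0$ and $\ddot g(p)>0$, we have $\dot g(\eta(s))\ge cs$ by (\ref{tay}), and $\dot g$ increases along flow lines. Then $\kappa(\eta(s))\le1-c\sigma s$, and so $L_\sigma(s)\le s-c\sigma s^2+C\sigma s^{5/2}$. This proves (\ref{shift}).

By Lemma \ref{basic}(i) the shifted curves are covered. Letting $\sigma\to0$, we see that $\eta([0,s_0])$ avoids $B(v)$. Finally, a descent curve that enters $B(v)$ does so along a flow line, and the flow line from a grazing point does not enter $S$.

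(ii) Only a spill point needs attention. Fix a small $\delta>0$ with $\Phi_\delta(p)\in B(v)$, and let $\gamma$ be the descent curve. There are $s_i\downarrow0$ with $g(\gamma(s_i))>0$. Indeed, otherwise $\int_0^s(1+g)\cos\theta\ge s$ would force $\gamma$ to follow the flow line with $g=0$, which is impossible at an entry point. By (\ref{tay}), $\dot g(\gamma(s_i))>0$. Hence the arc $\Phi_\sigma(\gamma(s_i))$, $0\le\sigma\le\delta$, lies in $S$. For large $i$ it ends in $B(v)$, so it lies in $B(v)$ by (\ref{past}). Thus $\gamma$ follows this arc. Let $i\to\infty$.
\end{proof}

\begin{lem}\label{corner}
Suppose that a descent curve reaches a contact point $e\in\Omega$ along a covered segment with direction $n$, and continues beyond $e$. Then $-\nabla w_0(e)\cdot n=1$.
\end{lem}
\begin{proof}
Let $p_\pm$ be the points of the curve at arc length $h$ after and before $e$. Then $(v-w_0)(p_-)=\beta h+o(h)$, where $\beta=1+\nabla w_0(e)\cdot n\ge0$. Suppose $\beta>0$. Along a sequence $h\to0$ we have $(p_+-e)/h\to n'$, with $|n'|\le1$ and $-\nabla w_0(e)\cdot n'\ge1$. So $n'\ne n$, and $|p_+-p_-|\le(2-c)h$.

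On the chord from $p_-$ to $p_+$, the function $v(p_-)-s-w_0$ is affine up to $o(h)$. It is at least $ch$ at both ends, since $v(p_-)\ge v(p_+)+2h$. Lemma \ref{basic}(i) therefore gives $v(p_+)\ge v(p_-)-(2-c)h$, a contradiction.
\end{proof}

\begin{lem}\label{finite}
A descent curve contained in $\Omega$ carries only finitely many marks.
\end{lem}
\begin{proof}
The marks on the curve form a compact set. So it is enough to bound their number on a subarc lying in a small disc about a point $b\in E$.

Let $\dot g(b)>0$. By (\ref{chord}), $g$ increases strictly along the chord between any two contact points of the subarc. Hence there is at most one mark $e$. Moreover, no contact point $p$ of the subarc precedes $e$, since $g<0$ on the chord would give $w_0(p)-w_0(e)<|p-e|$.

Let $\dot g(b)=0$. We show that a mark $e$ which is neither $b$ nor the end of the curve is the first mark on the subarc. Suppose that a mark $e'$ precedes it. We have $\dot g(e)>0$. By the previous paragraph there is a last contact point $p$ before $e$, and the curve is straight between them. By Lemma \ref{corner}, $p=e-lN(e)$ for some $l>0$. The function $H(s)=w_0(e)-s-w_0(e+sN(e))$ satisfies
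\[
H(-l)=H(0)=H'(0)=0,\qquad H''(0)=\dot g(e),\qquad H'''=\Gamma(b)+o(1),
\]
where $o(1)$ refers to the size of the disc. Taylor's formula gives $\dot g(e)=(\Gamma(b)+o(1))\,l/3$. Hence $\Gamma(b)>0$, and $\ddot g(b)>\Gamma(b)$ by (\ref{ddg}). It follows that
\[
\dot g(p)=\dot g(e)-(\ddot g(b)+o(1))\,l<0 .
\]
But either $p=e'$ or, by (\ref{chord}), $\dot g$ increases along the chord from $e'$ to $p$. So $\dot g(p)\ge\dot g(e')\ge0$, a contradiction.
\end{proof}

\begin{lem}\label{graze}
Let $b$ be a grazing point with $v_1(b)=v_2(b)=w_0(b)$. Let $\gamma_i$ be nontrivial descent curves of $v_i$ from $b$, with $v_1\ge v_2$ on $\gamma_1$ and $v_2\ge v_1$ on $\gamma_2$. Then $\gamma_1$ and $\gamma_2$ have a common nontrivial initial arc.
\end{lem}
\begin{proof}
Consider first one curve $\gamma$ with its state $v$. By (\ref{tay}), $\dot g(\gamma(s))<0$ for small $s>0$. So an initial arc contains no spill point, and it avoids $B(v)$ by Lemma \ref{gate}(i).

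We claim that an initial arc consists of contact points. By (\ref{ddg}), $\Gamma(b)<0$. No covered segment of $\gamma$ starts at $b$, since its direction would be $N(b)$ and we would have $v-w_0=\Gamma(b)s^3/6+o(s^3)<0$ on it. Hence contact points accumulate at $b$. Suppose that a covered segment joins two contact points near $b$, with parameters $s_1<s_2$. On it $H=(v-w_0)\circ\gamma$ is positive and vanishes at both ends, and $H'(s_2)=0$ by Lemma \ref{corner}. Thus $H''(s_2)\ge0$. By (\ref{chord}), $H'''<0$, so $H$ is convex. This is absurd, and the claim follows. As $w_0$ decreases at unit rate along this arc, $g\ge0$ on it.

Now take such initial arcs of $\gamma_1$ and $\gamma_2$. By hypothesis $v_1=v_2=w_0$ on both. Choose coordinates $(z,y)$ centred at $b$ with $N=\partial_z$ and $\partial_yg>0$. Since $g(z,0)<0$ for $z\ne0$, both arcs lie in $\{y>0\}$ apart from $b$. So both meet every flow line $y={\rm const}$ with $y>0$ small.

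Suppose that such a line contains two points of the union of the arcs, $p$ upstream of $p'$, with $p\in\gamma_i$. As $\dot g(p)<0$ and $\ddot g<0$, the function $g$ decreases strictly from $p$ to $p'$. So the line lies in $S$ from $p$ until it reaches $p'$. Since $v_i(p')=w_0(p')$, (\ref{past}) gives $p\in B(v_i)$, which is false. Hence the two arcs coincide near $b$.
\end{proof}

\subsection{Forks}\label{forks}

A {\em leg} of $v$ is a nontrivial descent curve that ends at a gate or on $\partial\Omega$, and has no gate between its end points. By Lemma \ref{finite}, every nontrivial descent curve that ends at a gate or on $\partial\Omega$ begins with a leg.

A {\em fork} at $x\in\Omega$ consists of a state $v$ and three of its descent curves:
\begin{itemize}
\item a {\em trunk} $\gamma_0$ from $x$ to a point $o$, which is either trivial or ends at a gate;
\item two legs $\gamma_1,\gamma_2$ from $o$, with distinct ends $e_1,e_2$, where $e_1$ is a gate.
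\end{itemize}
The {\em order} of the fork is the number of marks on $\gamma_0\cup\gamma_1$ other than $x$. It is a positive integer.

The next lemma transfers a descent curve from one state to another. We shall need it for two different supports.

\begin{lem}\label{transfer}
Let $v_1,v_2$ be states over supports $w_0^1\ge w_0^2$, and let $\gamma_i$ be a descent curve of $v_i$ from $o\in\Omega$. Assume that the supports agree near $\gamma_2$. Assume also that $\gamma_1$ ends at a point where $v_1>v_2$, and that $\gamma_2$ is nontrivial and ends outside $B(v_2)$, at a point where $v_2\ge v_1$. Then $\gamma_1$ begins with a leg of $v_2$ which ends at a gate of $v_2$, and on which $v_1=v_2$.
\end{lem}
\begin{proof}
By Lemma \ref{cross}, $v_1\ge v_2$ on $\gamma_1$ and $v_2\ge v_1$ on $\gamma_2$. Let $s^*\ge0$ be maximal such that $\gamma_1|_{[0,s^*]}$ is a descent curve of $v_2$ on which $v_1=v_2$. The point $p=\gamma_1(s^*)$ is not the end of $\gamma_1$. It suffices to find a gate of $v_2$ in $\gamma_1((0,s^*])$. Suppose that there is none. There are three cases, and each contradicts the maximality of $s^*$.

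{\em Case 1: $p\notin B(v_2)$, and $p$ is not a gate of $v_2$.} By (\ref{over}), $w_0^2(\gamma_1(s^*+s))\le v_2(p)-s$. By Lemma \ref{gate}(i), $\gamma_1$ avoids $B(v_2)$ just after $p$. There $v_2\ge v_2(p)-s\ge v_1\ge v_2$. So equality holds, and $\gamma_1$ remains a descent curve of $v_2$.

{\em Case 2: $p\in B(v_2)$, or $p=o$ is a spill point of $v_2$.} By Lemma \ref{gate}(i), $\gamma_1|_{[0,s^*]}$ is the flow line from $o$ and lies in $B(v_2)$ after $o$. Also $o$ lies in $B(v_2)$ or is a spill point of $v_2$. By Lemma \ref{gate}(ii), $\gamma_2$ follows the same line. It goes beyond $p$, because it is nontrivial and does not end in $B(v_2)$. Just beyond $p$ we then have $w_0^1=w_0^2=v_2\ge v_1\ge w_0^1$ on this line. By (\ref{past}), $p$ lies in $B(v_1)$ or is a spill point of $v_1$. So $\gamma_1$ also follows the line beyond $p$.

{\em Case 3: $p=o$ is a grazing point and a mark of $v_2$.} By Lemma \ref{graze} the two curves have a common initial arc, and $v_1=v_2$ on it.
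\end{proof}

\begin{lem}\label{tofork}
There is a fork at every $x\in\cW(w_0)$.
\end{lem}
\begin{proof}
Take $v_i,\gamma_i$ as in (\ref{shed}). We first find a state $v$ such that both curves begin with legs of $v$, where the leg of $\gamma_1$ ends at a gate and $v=v_1=v_2$ on it.

If $\gamma_2$ ends on $\partial\Omega$, take $v=v_2$ and apply Lemma \ref{transfer}. Otherwise take $v=\min(v_1,v_2)$. This is a state, and $B(v)=B(v_1)\cup B(v_2)$ by Lemma \ref{basic}(ii). Hence $m_v=\max(m_{v_1},m_{v_2})$, and gates of $v_1$ or $v_2$ are gates of $v$. Apply Lemma \ref{transfer} twice, exchanging the indices. Each $\gamma_i$ has a nontrivial initial arc on which $v_1=v_2$, which is a descent curve of both states, and which ends at a gate of one of them. It is then a descent curve of $v$ ending at a gate of $v$, and so it begins with a leg.

If the two legs have different ends, we have a fork. If not, the remaining parts of $\gamma_1,\gamma_2$ again satisfy (\ref{shed}). We add the leg of $\gamma_1$ to the trunk and repeat the argument, with the same $v$. The successive common ends are distinct marks of $v_1$ on $\gamma_1$. By Lemma \ref{finite} the process stops.
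\end{proof}

\subsection{Breaking the ties}

Fix a smooth $\chi\ge0$ on $\mathbb R^2$ which equals $1$ for $|x|\le1$ and is positive exactly for $|x|<2$. Let $\{\psi_j\}$ enumerate the functions
\[
\chi\Bigl(\frac{x-a}{r}\Bigr)\,x_1^{i_1}x_2^{i_2},\qquad a\in\mathbb Q^2,\quad 0<r\in\mathbb Q,\quad i_1+i_2\le3,
\]
whose supports lie in $\Omega$. Those with $i_1=i_2=0$ are called {\em bumps}. Given any $\overline w_0\in\cX\cap C^\infty(\Omega)$, set
\begin{equation}\label{random}
w_0^\xi:=\overline w_0+\sum_j\xi_j\psi_j,\qquad\xi\in\Xi:=\prod_j[-c_j,c_j].
\end{equation}
Here the $c_j>0$ are any numbers so small that $\sum_jc_j\|\psi_j\|_{C^m}<\infty$ for all $m$, and $w_0^\xi\in\cX$ for all $\xi$. We give $\Xi$ the product of the uniform probability measures.

\begin{thm}\label{null}
For almost every $\xi\in\Xi$ we have $\lambda(\cW(w_0^\xi))=0$.
\end{thm}
\begin{proof}
{\em Step 1: (A3) holds almost surely.} It fails only if the $3$-jet of $w_0^\xi$ at some point lies in one of three submanifolds of codimension three in the space of jets. Consider a disc $|x-a|<r$, and fix all coefficients except the ten which belong to $(a,r)$. The map from $x$ and these ten coefficients to the jet is a submersion. The preimage of each submanifold has dimension nine, so its projection to the ten coefficients is a null set. Countably many such discs cover $\Omega$.

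{\em Step 2: reduction to one coefficient.} By (\ref{closed}), Fubini's theorem and Lemma \ref{tofork}, it suffices to fix $x\in\Omega$ and prove that almost surely there is no fork at $x$. Let $Z_n$ be the set of $\xi$ for which $w_0^\xi$ satisfies (A3) and has a fork at $x$ of order $n$. In a fork, $e_1$ lies neither on $\gamma_0$ nor on $\gamma_2$. So $Z_n$ is the union, over all bumps $\psi_j$, of the sets $Z_{n,j}$ for which the fork can be chosen with
\begin{equation}\label{adapt}
\psi_j=1\ \text{ near }e_1,\qquad\supp\psi_j\cap(\gamma_0\cup\gamma_2)=\emptyset .
\end{equation}

These sets are measurable. By Lemma \ref{stab}, the tuples $(\xi,v,\gamma_0,\gamma_1,\gamma_2)$ consisting of a parameter, a state and three descent curves form a compact metric space. The triples $(\xi,v,p)$ for which $p$ is a mark form a $\sigma$-compact set. So do those for which $p$ is a gate, because an entry point is a spill point exactly when $v=w_0^\xi$ on an initial arc of its flow line. The conditions that a curve has a gate between its ends, or has at least $n$ marks, are projections of $\sigma$-compact conditions, and hence are Borel. Condition (A3) is Borel too. Thus $Z_{n,j}$ is the projection of a Borel set, and such sets are measurable for every completed Borel probability measure \cite[Theorem 21.10]{Ke}.

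It remains to show that
\[
Y:=Z_{n,j}\setminus\bigcup_{m<n}Z_m
\]
meets each line parallel to the $\xi_j$ axis in a countable set. Fubini's theorem then shows that $Y$ is null, and so is $\bigcup_nZ_n$.

{\em Step 3: two neighbouring forks.} Suppose that a line contains uncountably many points of $Y$. For each of them choose a fork of order $n$ satisfying (\ref{adapt}). List the gates on its trunk after $x$, in order, followed by $e_1$ and $e_2$. Record the length of the list, the number of marks on the trunk after $x$, and whether each listed point is a spill point, a grazing point or a boundary point. Record also a rational $\delta>0$ such that, for each listed spill point $e$, the arc $\Phi_\sigma(e)$, $0<\sigma\le\delta$, lies in $B(v)$. We require this arc to lie in the interior of $\{\psi_j=1\}$ if $e=e_1$, and outside $\supp\psi_j$ otherwise.

Uncountably many forks have the same record. For these, $\xi_j$, the state and the listed points range over a separable metric space. So one of the forks is a limit of others with respect to these data. Near the listed gates and the above arcs, all supports on the line differ by constants. Grazing points are isolated, so the listed ones eventually agree with their limits. For spill points we apply Lemma \ref{stab} at the points $\Phi_\delta(e)$, and then (\ref{past}). We obtain two forks, over supports
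\[
w_0\qquad\text{and}\qquad w_0'=w_0+\sigma_0\psi_j,\quad\sigma_0>0,
\]
with states $v$ and $v'$, such that
\begin{equation}\label{both}
\text{every listed gate of either fork is a gate of both $v$ and $v'$.}
\end{equation}
Each state is considered here over its own support, and primes refer to the second fork. Neither support has a fork at $x$ of order less than $n$.

{\em Step 4: the trunks end at the same point.} This is clear if they are trivial. Otherwise $v=v'$ at $o$ and at $o'$, by (\ref{adapt}) and (\ref{both}). Lemma \ref{cross} gives $v\ge v'$ on $\gamma_0$ and $v'\ge v$ on $\gamma_0'$. The function $V=\max(v,v')$ is a state over $w_0'$, and $B(V)=B(v)\cap B(v')$ outside $\supp\psi_j$. On $\gamma_0$ we have $V=v$ and $m_V\le m_v$. So $\gamma_0$ is a descent curve of $V$, by Lemma \ref{basic}(iii), and it carries the same marks as before. By (\ref{both}) it also carries the same gates after $x$. The same holds for $\gamma_0'$.

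If the two lists of gates on the trunks differed, their first difference would give a fork of $V$ over $w_0'$, with its trunk and first leg contained in $\gamma_0$. Its order would be less than $n$, since $e_1$ is no longer counted. Hence the lists agree, and $o=o'$.

{\em Step 5: a fork of lower order.} By (\ref{both}),
\[
v(e_1')=w_0(e_1')=w_0'(e_1')-\sigma_0<v'(e_1').
\]
Also $e_2\notin B(v)$ and $v(e_2)=v'(e_2)$. So Lemma \ref{transfer} applies to the curve $\gamma_1'$ of $v'$ and the curve $\gamma_2$ of $v$. It shows that $\gamma_1'$ begins with a leg $\gamma''$ of $v$, which ends at a gate $e''$ of $v$, and on which $v=v'$.

At every mark $p$ of $v$ on $\gamma''$ we have $w_0(p)=v(p)=v'(p)\ge w_0'(p)$, and so $\psi_j(p)=0$. A bump vanishes to infinite order at its zeros. Therefore $p$ is also a mark of $v'$, and it differs from $e_1$ and $e_1'$, where $\psi_j=1$. In particular $e''\ne e_1$. Thus the trunk $\gamma_0$, with first leg $\gamma''$ and second leg $\gamma_1$, is a fork of $v$ over $w_0$. The trunks $\gamma_0$ and $\gamma_0'$ carry equally many marks, and $\gamma''$ carries fewer marks than $\gamma_1'$. So this fork has order less than $n$, which is the desired contradiction.
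\end{proof}

\section{Well-Posedness}\label{wp}

Let $\cG:=\{w_0\in\cX:\lambda(\cW(w_0))=0\}$. This set depends on $\Omega$ and $\lambda$, but not on $f$, $v_0$ or $T$.

\begin{thm}\label{main}
Assume (A1) and (A2).
\begin{itemize}
\item[(i)] Let $w_0\in\cG$. For every initial state and every source, (P) has exactly one solution. Any two solutions over $w_0$ satisfy (\ref{L1}); in particular, ordered data give ordered solutions. Every sequence $w^j$ as in Theorem \ref{exist} converges uniformly to the solution.
\item[(ii)] Let $d=2$. For every $\overline w_0\in\cX\cap C^\infty(\Omega)$, the support $w_0^\xi$ in (\ref{random}) belongs to $\cG$ for almost every $\xi$. For each $1\le m\le\infty$, the set $\cG\cap C^m(\Ob)$ is a dense $G_\delta$ subset of $\cX\cap C^m(\Ob)$ in the $C^m$ topology.
\item[(iii)] If $d=1$ and $\lambda$ has no atoms, then $\cG=\cX$.
\end{itemize}
\end{thm}
\begin{proof}
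Part (i) follows from Theorems \ref{exist} and \ref{contr}, since all subsequential limits coincide. Part (iii) follows from Theorem \ref{oned}. The first claim in (ii) is Theorem \ref{null}.

By a partition of unity and mollification, any member of $\cX\cap C^m(\Ob)$ can be approximated in $C^m(\Ob)$ by members that are smooth in $\Omega$. As the $c_j$ may be arbitrarily small, $\cG\cap C^m(\Ob)$ is dense. By (\ref{closed}) and Fatou's lemma, $w_0\mapsto\lambda(\cW_n(w_0))$ is upper semicontinuous on $\cX$. So $\cG=\bigcap_{n,i}\{w_0:\lambda(\cW_n(w_0))<1/i\}$ is a $G_\delta$ set.
\end{proof}

\begin{rem}
The regularized solutions $w^\eps$ constructed in \cite{BP13}, over supports $w_0^\eps$, are uniform limits of interpolants of solutions of (P$^\tau_\eps$). Suppose that $w_0\in\cG$ and $w_0^\eps\to w_0$ in $C^1(\Ob)$, for instance $w_0^\eps=w_0$. Then Theorem \ref{main}(i) and a diagonal argument show that the whole family $w^\eps$ converges uniformly to the solution of (P) as $\eps\to0$.
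\end{rem}

\begin{rem}
Theorem \ref{main} concerns the surface $w$. We claim neither uniqueness of the flux nor a rate of convergence. Theorems \ref{exist} and \ref{contr} hold in every dimension, but Section \ref{gen} uses $d=2$ in an essential way.
\end{rem}

\section{Examples}\label{ex}

In both examples $d=2$ and $\lambda$ is Lebesgue measure.

\subsection{An exceptional smooth support}

We construct $w_0\in C_0^\infty(\Omega)$ and a bounded source for which (P), with $v_0=w_0$, has two solutions. So the exceptional set in Theorem \ref{main}(ii) cannot be removed.

In polar coordinates let $O_0=\{r>1,\ |\vartheta|<\pi/2\}$ and $\ell(r)=\sqrt{r^2-1}-\arccos(1/r)$. On $\overline O_0$ define
\[
z=-x_2\quad\text{if }x_1\ge1,\qquad z=-\vartheta-\ell(r)\,{\rm sign}\,\vartheta\quad\text{if }x_1\le1 .
\]
Then $z$ is continuous and $|\nabla z|=1$. It decreases at unit rate along any path that starts in $\{x_1<1,\ \vartheta<0\}$, follows a tangent to the unit circle, runs anticlockwise along the circle past $(1,0)$, and leaves along another tangent.

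Let $U$ be a small closed disc of such starting points. Let $\Sigma$ be the union of the incoming tangents from $U$, a closed arc $A$ of the circle, and two short outgoing tangents from $A$ with ends $a_1,a_2$. The arc is chosen so that $\Sigma$ contains a path of the above kind from each point of $U$ to each $a_i$. Near $a_i$ let $s$ be the affine coordinate along the tangent, with $s(a_i)=0$. Prolong this tangent by a short segment $I_i$ on which $0\le s\le s_*$, with end $b_i$.

Choose a bounded open set $O\subset O_0$ which contains $\Sigma\setminus(A\cup\{a_1,a_2\})$, agrees with $O_0$ near $A$, and agrees with $\{s<0\}$ near $I_i$. Choose a smooth function $F$ equal to $-s-s^2$ near $0$, with $F'<-1$ on $(0,s_*)$, $F'(s_*)=-1$ and $F''(s_*)>0$. On a large disc $\Omega$ we take $w_0\in C_0^\infty(\Omega)$ such that
\begin{gather*}
w_0=-\vartheta-2(r-1)\ \text{ near }A,\qquad w_0=z(a_i)+F(s)\ \text{ near }I_i,\\
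w_0<z\ \text{ on }\Sigma\cap O,\qquad w_0\ge z\ \text{ on }\partial O .
\end{gather*}
The formulae in the first line satisfy the inequalities in the second; here we use that $z$ is concave near $a_i$. Since $\Sigma\cap\partial O=A\cup\{a_1,a_2\}$, a partition of unity provides such a $w_0$.

Let $V=\max(w_0,z)$ in $O$ and $V=w_0$ elsewhere. This is a state, and the above paths from $U$ to $a_1$ and $a_2$ are descent curves of $V$. The state $V$ is reached from $w_0$ by $w(t)=\max(w_0,V+t-t_0)$, where $t_0=\max(V-w_0)$. This $w$ solves (P) with the bounded source $f=\partial_tw$. From time $t_0$ onwards we let $f=1_U/|U|$.

Fix $i\in\{1,2\}$ and a small disc about $b_i$ on which $w_0$ is convex. For $p\in I_i$ close to $b_i$, let $V_p=\max(w_0,w_0(p)-|x-p|)$ in this disc and $V_p=V$ elsewhere. The new pile $\{V_p>V\}$ is convex, has $p$ in its closure, and shrinks to $b_i$ as $p\to b_i$. It grows continuously and strictly as $p$ recedes from $b_i$. So $V_p$ is a state, and for a short time we can set $w(t)=V_{p(t)}$, with $p(t)$ chosen so that the new pile has volume $t-t_0$.

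By (\ref{chain2}), $\mu_t$ is a probability measure carried by the new pile. A descent curve leads from each $x\in U$, through $a_i$ and $p(t)$, to each point $y$ of this pile. By (\ref{lip}), $(\varphi-w(t))(y)\ge(\varphi-w(t))(x)$ for all $\varphi\in K(w(t))$. Integration against $f(t)\otimes\mu_t$ gives (\ref{P}). The choices $i=1$ and $i=2$ yield different solutions.

\subsection{A Lipschitz support with no solution}

The $C^1$ hypothesis cannot be weakened to Lipschitz continuity. Let $f\equiv1$, and let $v_0=w_0$ be a Lipschitz support which equals $-2x_1+|x_2|$, up to a constant, near $0\in\Omega$. Suppose that $w$ solves (P). The monotonicity in Lemma \ref{mono} and Lemma \ref{basic}(i) do not use the $C^1$ hypothesis. So, if a point $p$ near $0$ is covered, then $w-w_0\ge s$ at $p+(s,0)$ for all $s$ in a fixed interval $[0,s_0]$. By continuity, $w=w_0$ near $0$ for small $t$. There $\mu_t=0$ and $M(w)=\sqrt5$.

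Let $\zeta=(\delta-|x_1|/5-|x_2|)^+$ with $\delta$ small. Where $\zeta>0$ we have $|\nabla(w+\zeta)|\le11/5<\sqrt5$. Hence $w+\zeta\in K(w)$, and (\ref{P}) gives $\int_\Omega\zeta\dd x\le0$, a contradiction.

\end{document}
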